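\documentclass[12pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\re}{Re}
\def\R{\mathbb{R}}
\def\B{\mathcal{B}}
\def\D{\mathcal{D}}
\def\e{\varepsilon}
\def\al{\alpha}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{A sharp $W^{2,p}$ estimate for embedded disks with $H\in L^p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that on a unit geodesic ball of an embedded disk in $\R^3$ with $\int H^2\le 16\pi-\delta$, the interior $L^p$ norm of $|A|$, $p>2$, is at most $Ce^{C\|A\|_{L^2}}(\|A\|_{L^2}+\|H\|_{L^p})$. Neither norm has to be small. The threshold $16\pi$ is sharp, and the exponential factor is sharp up to the constant in the exponent. In particular, an embedded disk with $\int|A|^2\le K$ and small $L^p$ norm of $H$ is graphical on the scale $e^{-C\sqrt K}$. This improves a theorem of Bourni--Tinaglia~\cite{bt} and, for minimal disks, gives the optimal order of growth in the curvature estimate of Colding--Minicozzi~\cite{cm2}.
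\end{abstract}

\section{Introduction}

Continuing work of Schoen--Simon~\cite{ss}, Colding--Minicozzi~\cite{cm2} and Bourni--Tinaglia~\cite{bt}, we determine how the size of the region where an embedded disk is graphical depends on the $L^2$ norm of its second fundamental form $A$.

We follow the notation of~\cite{bt}. Thus $M$ is a smooth compact oriented surface with boundary in $\R^3$, $\nu$ is its Gauss map and $g=|\nu-e_3|/\sqrt2$. The mean curvature is $H=k_1+k_2$, so that a round sphere has $\int H^2=16\pi$. Intrinsic and extrinsic balls are written $\B_R(x)$ and $B_R(x)$, and $\dist$ is the intrinsic distance. Given $2<p<\infty$ and $\B_R=\B_R(x_0)\subset M\setminus\partial M$, we put
\[
\al=1-\frac2p,\qquad a=\|A\|_{L^2(\B_R)},\qquad h=R^{\al}\|H\|_{L^p(\B_R)} .
\]
Both $a$ and $h$ are scale invariant. The letters $c,C$ denote positive absolute constants, and $C_p$, $C_{p,\delta}$ denote constants depending only on their subscripts.

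The main theorem of~\cite{bt} provides $\e(K,p)$ and $\gamma(K)$ such that, if $\B_R$ is an embedded disk with $a^2\le Kr^4$ and $h\le\e r^2$ for some $r\le1/4$, then $g\le 5r/4$ on $\B_{\gamma R}$ after a rotation. For large $K$, the proof gives $\gamma$ of the form $e^{-CK^3}$. Our main result replaces the smallness of $h$ by a sharp condition on $\int H^2$, controls second derivatives, and has the optimal order of growth in $a$. The ball $\B_R$ need not be a disk.

\begin{theorem}\label{main}
There is an absolute constant $C_0$ such that the following holds for all $p\in(2,\infty)$ and $\delta>0$. Let $M$ be an embedded disk with $\int_M H^2\le16\pi-\delta$ and let $\B_R\subset M\setminus\partial M$. Then
\begin{equation}\label{CZ}
R^{\al}\|A\|_{L^p(\B_{R/2})}\le C_{p,\delta}\,e^{C_0a}\,(a+h).
\end{equation}
Moreover, for $\gamma=\big(C_{p,\delta}\,e^{C_0a}(1+h)\big)^{-1/\al}$ the ball $\B_{\gamma R}$ is a graph with gradient at most $1$ over a domain in $T_{x_0}M$, and
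\[
|\nu(x)-\nu(y)|\le C_{p,\delta}\,e^{C_0a}(a+h)\left(\frac{|x-y|}{R}\right)^{\al}\quad\text{for }x,y\in\B_{\gamma R}.
\]
\end{theorem}

In the setting of~\cite{bt} we obtain the following, in which the hypotheses are linear in $r$.

\begin{corollary}\label{cor}
Given $K>0$ and $p\in(2,\infty)$, there is $\e=\e(K,p)>0$ with the following property. If $\B_R\subset M\setminus\partial M$ is an embedded disk with $a^2\le Kr^2$ and $h\le\e r$ for some $r\in[0,1]$, then after a rotation
\[
\sup_{\B_{\gamma R}}g\le r,\qquad\text{where }\gamma=e^{-C(1+\sqrt K)} .
\]
\end{corollary}

The proofs rest on an estimate for minimal disks. Colding and Minicozzi~\cite{cm2} bounded $R|A|(x_0)$ by a function of $a$. The usual method, which selects one annulus of small total curvature, costs a factor that is at least exponential in $a^2$. The correct growth is exponential in $a$.

\begin{theorem}\label{minimal}
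If $M$ is an embedded minimal disk and $\B_R(x_0)\subset M\setminus\partial M$, then $R\,|A|(x_0)\le Ce^{Ca}$.
\end{theorem}

The next theorem shows that these results are sharp.

\begin{theorem}\label{sharp}
\emph{(i)} For every $L\ge10$ there is an embedded minimal disk $M$ and a geodesic disk $\B_R\subset M\setminus\partial M$ with $R=\frac12\sinh L$ and $a^2\le8L^2$, such that $|A|\ge c$ on $\B_1$ and $\nu$ takes two antipodal values on $\B_4$.

\emph{(ii)} There are embedded disks $M_s$, $s\to0$, with $\int_{M_s}H^2<16\pi$, $|H|\le2$ and $\int_{M_s}|A|^2\le16\pi$, and balls $\B_1\subset M_s\setminus\partial M_s$, such that $\|A\|_{L^p(\B_{1/2})}\to\infty$ for every $p>2$.
\end{theorem}

\begin{remark}
In \emph{(i)} we have $R|A|(x_0)\ge ce^{a/\sqrt8}$, and the left side of \eqref{CZ} is at least $ce^{\al a/\sqrt8}$. Taking $r=1/2$ and $K=32L^2$ shows that \emph{Corollary~\ref{cor}} requires $\gamma\le Ce^{-c\sqrt K}$. By \emph{(ii)}, \emph{Theorem~\ref{main}} fails for $\delta=0$. We do not determine the best constants in the exponents.
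\end{remark}

Other related estimates use different hypotheses. Pointwise bounds for $|A|$ are proved in~\cite{bt0} when $H$ is small in $W^{1,p}$, and in~\cite{mt} when $H$ is a nonzero constant. Surfaces with small total curvature, or with density close to one, are treated in~\cite{sz,bz}. The Calder\'on--Zygmund inequality of~\cite{gp} presupposes control of the intrinsic geometry. Tinaglia~\cite{ti} finds multi-valued graphs in almost minimal disks under a bound on $\nabla H$.

We prove Theorem~\ref{minimal} from the structure theory of~\cite{cm4} and an integral estimate for the separation between sheets, which uses all dyadic scales together. For Theorem~\ref{main}, we approximate $M$ near a point of curvature concentration by a minimal immersion, on a ball whose radius is a power of the ratio of scales. We then show that this immersion is embedded, so that Theorem~\ref{minimal} applies to it.

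\section{Some results on the geometry of $\B_R$}

We write $|U|$ for the area or the length of $U$. The first lemma is a version for several centers of the classical area bound in~\cite[Lemma 2.3]{bt}.

\begin{lemma}\label{area}
Let $Z$ be a finite set with $N=\bigcup_{z\in Z}\B_t(z)\subset M\setminus\partial M$. Then
\[
|N|\le t^2\Big(\pi\,\#Z+\frac14\int_N|A|^2\Big).
\]
\end{lemma}

\begin{proof}
Follow each geodesic issuing from a point of $Z$ for as long as it realizes the distance to $Z$, up to length $t$. These segments cover $N$ exactly once, apart from a null set. On such a segment, of length $\ell$, the Jacobian $J$ of polar coordinates satisfies $J(0)=0$, $J'(0)=1$ and $J''\le\frac12|A|^2J$. Hence $\int_0^\ell J\le\frac{t^2}2\big(1+\frac12\int_0^\ell|A|^2J\big)$. Now integrate over the directions and sum over $Z$.
\end{proof}

The threshold $16\pi$ enters only through the next lemma. It is the Li--Yau inequality~\cite{ly} with a boundary term, proved as in~\cite{si}.

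\begin{lemma}\label{willmore}
Let $\D$ be a compact embedded surface with $\int_\D H^2\le16\pi-\delta$. If $\partial\D\subset B_\ell(0)$ and $|\partial\D|\le\ell$, then $|\D|\le C\delta^{-2}\ell^2$.
\end{lemma}

\begin{proof}
Let $y$ be an interior point of $\D$, at Euclidean distance $d$ from $\partial\D$, and let $V=(x-y)/|x-y|^2$. Since $\operatorname{div}_\D V=2|V^\perp|^2$, the divergence theorem gives
\[
2\pi\le\frac\ell d+\int_\D\big(|H||V^\perp|-2|V^\perp|^2\big)\le\frac\ell d+\frac18\int_\D H^2 .
\]
Thus $d\le8\ell/\delta$, and $\D\subset B_\Lambda(0)$ with $\Lambda=\ell(1+8/\delta)$. The divergence theorem for the position vector now gives $2|\D|\le\ell^2+\Lambda\sqrt{16\pi|\D|}\le\ell^2+|\D|+4\pi\Lambda^2$.
\end{proof}

The following local estimates are consequences of~\cite[Theorem 1.2]{bt}. They are proved in the Appendix.

\begin{lemma}\label{local}
There are absolute constants $\e_0,\sigma\in(0,1)$, and $\e_p>0$ for each $p>2$, with the following property. Suppose that $\B_t=\B_t(x)\subset M\setminus\partial M$ satisfies $\int_{\B_t}|A|^2\le\e_0$ and $t^\al\|H\|_{L^p(\B_t)}\le\e_p$. Then $\B_t$ contains a graph with gradient at most $1/100$ over the disk of radius $8\sigma t$ about $x$ in $T_xM$, and
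\begin{align}
\|A\|_{L^2(\B_{\sigma t})}&\le C\Big(\|H\|_{L^2(\B_t)}+\sup_{\B_t}|\nu-\nu(x)|\Big),\label{l1}\\
\sup_{\B_s}|\nu-\nu(x)|&\le C(s/t)^{1/2}\|A\|_{L^2(\B_t)}+C_p\,t^\al\|H\|_{L^p(\B_t)}\quad(s\le\sigma t),\label{l2}\\
\|A\|_{L^p(\B_{\sigma t})}&\le C_p\big(\|H\|_{L^p(\B_t)}+t^{-\al}\|A\|_{L^2(\B_t)}\big).\label{l3}
\end{align}
If $H=0$, then also $|A|(x)<1/t$.
\end{lemma}

We shall use two standard facts about minimal surfaces; see~\cite{cmb}. First, a simply connected immersed minimal surface has nonpositive curvature and, by Gauss--Bonnet, no geodesic bigons. A ball $\B_t$ with compact closure in its interior is therefore a convex disk, squared distance functions on it have Hessian at least $2$, and
\begin{equation}\label{polar}
|\B_t|=\pi t^2+\frac12\int_0^t(t-s)\int_{\B_s}|A|^2\,ds\ \ge\ \frac{t^2}{16}\int_{\B_{t/2}}|A|^2 .
\end{equation}
Second, consider a ball of fixed radius in a minimal surface with bounded $|A|$, and a function $w$ with small $C^1$ norm whose normal graph is minimal. On smaller balls $w$ solves a homogeneous linear uniformly elliptic equation whose coefficients have bounded derivatives, and
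\begin{equation}\label{jacobi}
\big|\Delta w+|A|^2w\big|\le C\big(|w|+|\nabla w|+|\nabla^2w|\big)^2 .
\end{equation}

\section{The total curvature of embedded minimal disks}

In this section we prove Theorem~\ref{minimal}. By scaling, it is equivalent to the following statement.

\begin{proposition}\label{logsq}
There is an absolute constant $T_0$ such that, if $\Sigma$ is an embedded minimal disk, $\B_T(x_0)\subset\Sigma\setminus\partial\Sigma$, $T\ge T_0$ and $|A|(x_0)\ge1$, then $\int_{\B_T}|A|^2\ge c(\log T)^2$.
\end{proposition}

We use three results of Colding and Minicozzi, the last one together with a theorem of Meeks. Here $(\rho,\theta,x_3)$ are cylindrical coordinates, and a multi-valued graph is a graph $x_3=u(\rho,\theta)$ with $\theta$ ranging over an interval of $\R$.

\begin{itemize}
\item[(A)] \cite[Proposition 1.1]{cy}. There is $\delta_1>0$ such that, if $\Sigma$ is an embedded minimal disk and $\B_T(x)\subset\Sigma\setminus\partial\Sigma$, then the component of $\Sigma\cap B_{\delta_1T}(x)$ through $x$ lies in $\B_{T/2}(x)$.
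\item[(B)] \cite[Corollary 0.4]{cm4}. There are $b_1>1>b_2>0$ such that the following holds. Let $\Sigma_1,\Sigma_2\subset B_{b_1s}$ be disjoint embedded minimal disks with boundaries in $\partial B_{b_1s}$, both meeting $B_{b_2s}$. Then $|A|\le1/s$ on every component of $\Sigma_i\cap B_s$ that meets $B_{b_2s}$.
\item[(C)] \cite[Theorem 0.1]{cm4} and \cite{me}. Let $\Sigma_j\subset B_{R_j}(0)$ be embedded minimal disks through $0$, with $\partial\Sigma_j\subset\partial B_{R_j}(0)$, $R_j\to\infty$ and $|A_{\Sigma_j}|(0)\to\infty$. After passing to a subsequence and rotating, the following holds on each set $\{1/b\le\rho\le b,\ |x_3|\le b\}$. For large $j$, the surface $\Sigma_j$ consists there of exactly two multi-valued graphs which spiral together, that is, whose turns alternate. These converge, with bounded curvature, to the foliation by horizontal planes. In particular their gradients, their curvatures and the separations $u(\rho,\theta+2\pi)-u(\rho,\theta)$ tend to zero uniformly.
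\end{itemize}

The sublinear growth of the separation, which appears in Claim~\ref{spiral}(i), is also an idea of Colding and Minicozzi; see~\cite{cm4}.

\begin{proof}[Proof of Proposition~\ref{logsq}]
Let $x_0=0$ and $K=\int_{\B_T}|A|^2$. By Lemma~\ref{local}, $K\ge\e_0$. Components of the intersection of $\Sigma$ with a ball are disks, by the maximum principle. Using (A) and Lemma~\ref{area}, and replacing $T$ by a comparable number, we may therefore assume that
\[
\Sigma\subset B_T(0),\qquad\partial\Sigma\subset\partial B_T(0),\qquad\int_\Sigma|A|^2\le K,\qquad|\Sigma|\le CKT^2 .
\]
The monotonicity formula gives
\begin{equation}\label{mono}
|\Sigma\cap B_t(0)|\le CKt^2\quad\text{for }t\le T .
\end{equation}
Put $L=\log T$. We may assume that $K\le L^2$. Define the curvature scale
\[
r(x)=\min_{q\in\Sigma}\big(\dist(x,q)+|A(q)|^{-1}\big).
\]
It is positive and $1$-Lipschitz, and $|A|\le1/r$. We have
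\begin{equation}\label{rarea}
\big|\{x\in\Sigma\cap B_{T/2}(0):r(x)\le t\}\big|\le CKt^2\quad\text{for }t\le T/50 .
\end{equation}
Indeed, each $x$ in this set is within distance $t$ of a point where $|A|\ge1/t$, so $\int_{\B_{2t}(x)}|A|^2>\e_0$ by Lemma~\ref{local}. A maximal $4t$-separated subset thus has at most $K/\e_0$ points, and Lemma~\ref{area} gives \eqref{rarea}.

Let $w(x)\in(0,\infty]$ be the infimum of those $s>0$ for which the segment $(x,x+s\nu(x)]$ contains at least two points of $\Sigma$. On a double spiral, $w$ measures the distance to the next turn of the same spiral.

\begin{claim}\label{sep}
There is an absolute $\eta>0$ such that, if $|x|+r(x)\le T/100$ and $w(x)\le\eta r(x)$, then $w$ is smooth on $\B_{cr(x)}(x)$ and satisfies there
\[
r|\nabla w|+r^2|\nabla^2w|\le Cw,\qquad\big|\Delta w+|A|^2w\big|\le Cw^2r^{-3}.
\]
\end{claim}

\begin{proof}[Proof of Claim~\ref{sep}]
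Rescale so that $r(x)=1$. Then $|A|\le2$ on $\B_{1/2}(x)$, so the component $\Sigma_1$ through $x$ of the intersection of $\Sigma$ with a small fixed ball about $x$ is a graph. Let $c'$ be small, and consider a point $y=x'+s\nu(x')$ of $\Sigma$ with $x'\in\B_{c'}(x)$ and $0<s\le c'$. It lies on another component. By (B), that component has bounded curvature on an intrinsic ball about $y$ of a fixed radius independent of $c'$. Since it is disjoint from $\Sigma_1$, it contains the normal graph through $y$ of a positive function on $\B_{2c'}(x)$ with small $C^1$ norm.

Distinct graphs of this kind are disjoint, hence ordered. If $\eta$ is small, the Harnack inequality keeps the second lowest one below height $c'$ on $\B_{c'}(x)$, so its graph function is $w$ there. The estimates follow from the Harnack and Schauder inequalities and \eqref{jacobi}.
\end{proof}

\begin{claim}\label{spiral}
There is an absolute $t_0$ such that, for $t_0\le t\le T/t_0$, the set $E_t=\{x\in\Sigma:|x|\le4t,\ r(x)\ge t\}$ is nonempty and each $x\in E_t$ has the following properties.
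\begin{itemize}
\item[(i)] $w(x)\le t$, and there is $x'\in E_{2t}$ with $w(x')\le\sqrt2\,w(x)$.
\item[(ii)] After an orthogonal transformation, $\Sigma\cap B_{10t}(0)$ contains a multi-valued graph $U$ over $\{5t\le\rho\le6t,\ 0\le\theta\le\Theta\}$ with gradient at most $1$ and $\Theta\le CK$. On $U$ we have $t\le r\le Ct$ and $w\le\eta r$. Where $\theta=0$ we have $w\le2w(x)$, and each arc $\{\rho=\mathrm{const}\}$ of $U$ contains a point with $w\ge t/(CK)$.
\end{itemize}
\end{claim}

\begin{proof}[Proof of Claim~\ref{spiral}]
Suppose that the claim fails along a sequence with $t\to\infty$ and $T/t\to\infty$. Rescale so that $t=1$ and apply (C). After a reflection, the spirals rise as $\theta$ increases. Uniformly on bounded sets,
\begin{equation}\label{rrho}
\rho-o(1)\le r\le C\rho+o(1).
\end{equation}
The first inequality holds because $|A|\to0$ away from the axis. For the second, suppose that $r\ge s$ and $\rho\le s/C$ at a bounded sequence of points, with $s>0$ fixed. The surfaces contain graphs of bounded curvature over disks of radius $cs$ about these points. A limit of these graphs is horizontal off the axis, so it is a horizontal disk. If $C$ is large, this disk crosses the axis. The surfaces then contain closed graphs over a circle about the axis, which contradicts the spiraling.

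By \eqref{rrho}, $E_1$ is nonempty and $\rho\ge c$ on $E_1$. On compact sets off the axis, a normal ray first meets the other spiral and then its own. Hence
\begin{equation}\label{wu}
w=(1+o(1))\,|u(\rho,\theta\pm2\pi)-u(\rho,\theta)|\to0,
\end{equation}
where the sign is that of $\nu\cdot e_3$.

Let $x\in E_1$ and parametrize its spiral by $(\rho,\theta)$, with $\theta=0$ at $x$. By Claim~\ref{sep}, a subsequence of the functions $w/w(x)$ converges locally uniformly to a positive harmonic function on the universal cover of the punctured plane. This cover is conformally $\mathbb C$, so the limit is identically $1$. The point $x'$ with coordinates $(\rho(x)+3,0)$ now satisfies (i).

For (ii), let $\Theta$ be the first positive angle with $u(5,\Theta)=u(5,0)+1$. Then $U\subset B_{10}(0)$, and $\Theta\le|U|\le CK$ by \eqref{mono}. The bounds on $r$ and the upper bounds on $w$ follow from what we have shown. Along each arc $\{\rho=\mathrm{const}\}$ the height increases by $1-o(1)$, and an incomplete turn contributes $o(1)$. Some full turn therefore contributes at least $1/(CK)$. By \eqref{wu}, $w\ge1/(CK)$ at one of its ends. So the claim holds far along the subsequence, a contradiction.
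\end{proof}

We now estimate the Dirichlet integral of $v=\log w$ from above and from below. Set
\[
\psi=\min\Big\{r,\ \frac T{r+|x|},\ \frac rw\Big\},\qquad\phi=\min\Big\{1,\ \Big(\frac{20\log\psi}{L}-1\Big)_+\Big\}.
\]
Thus $\phi=0$ where $\psi\le T^{1/20}$ and $\phi=1$ where $\psi\ge T^{1/10}$. For large $T$, Claim~\ref{sep} applies on the support $\Omega$ of $\phi$. It shows that $\phi$ is Lipschitz, and that on $\Omega$
\[
|\nabla\phi|\le\frac C{Lr},\qquad\Delta v+|\nabla v|^2\le\frac{Cw}{r^3}\le\frac{CT^{-1/20}}{r^2}.
\]
On $\Omega$ we have $1\le r\le T/100$ and $|x|\le T/100$. Summing \eqref{rarea} over dyadic $t$ gives $\int_\Omega r^{-2}\le CKL$. Multiply the inequality for $v$ by $\phi^2$, integrate by parts and absorb the cross term. The result is
\begin{equation}\label{upper}
\int\phi^2|\nabla v|^2\le C\big(L^{-2}+T^{-1/20}\big)\int_\Omega r^{-2}\le\frac{CK}L .
\end{equation}

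For the lower bound, Claim~\ref{spiral}(i) gives inductively points $x_t\in E_t$ with $w(x_t)\le\sqrt{t_0t}$, for $t=2^kt_0\le T/t_0$. Take such a $t$ in $[T^{1/2},T^{3/4}]$ and let $U_t$ be the graph that (ii) associates with $x_t$. For large $T$, each arc $\{\rho=\mathrm{const}\}$ of $U_t$ starts at a point with $w\le tT^{-1/5}$. Since $K\le L^2$, it reaches a point with $w>tT^{-1/10}$. Until $w$ first equals $tT^{-1/10}$ we have $\phi=1$, and along this subarc $v$ increases by at least $L/10$. By Cauchy--Schwarz,
\[
\int_0^\Theta\phi^2(\partial_\theta v)^2\,d\theta\ge\frac{L^2}{100\,\Theta}.
\]
Integrating against $d\rho/\rho$ gives $\int_{U_t}\phi^2|\nabla v|^2\ge cL^2/K$. There are at least $cL$ such values of $t$, and the sets $U_t\subset\{t\le r\le Ct\}$ have bounded overlap. Hence $\int\phi^2|\nabla v|^2\ge cL^3/K$. Comparing with \eqref{upper}, we obtain $K^2\ge cL^4$.
\end{proof}

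\section{Small mean curvature implies close to an embedded minimal disk}

In this section we extend Proposition~\ref{logsq} to disks with small mean curvature. A minimal immersion that is close to an embedding need not be embedded. For instance, a compact piece of the universal cover of a catenoid becomes embedded after an arbitrarily small normal perturbation. The first lemma excludes this when the total curvature is small compared with the radius.

\begin{lemma}\label{embed}
There is an absolute constant $m\ge1$ such that the following holds for $\kappa>0$ and $T\ge T_1(\kappa)$. Let $Y\colon\Sigma\to\R^3$ be a minimal immersion of a closed geodesic disk $\Sigma=\overline{\B}_{T^4}(x_1)$, with
\[
|A|\le1,\qquad|A|(x_1)\ge\kappa,\qquad\int_\Sigma|A|^2\le T .
\]
If there is an embedding $X\colon\Sigma\to\R^3$ with $|X-Y|+|dX-dY|\le T^{-m}$, then $Y$ is injective on $\B_T(x_1)$.
\end{lemma}

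\begin{proof}
Let $C_2$ be the constant in Lemma~\ref{grad}, and put $m=12C_2+13$, $\mu=T^{-m}$ and $\lambda=\sqrt\mu$. Since $|A|\le1$, there is an absolute $c_0>0$ such that
\begin{equation}\label{chord}
\dist(q,q')\le2|Y(q)-Y(q')|\quad\text{whenever }\dist(q,q')\le c_0 .
\end{equation}

We begin with a local observation. Let $q,q'\in\B_{T^4/2}(x_1)$ satisfy $\dist(q,q')>c_0$ and $Y(q')=Y(q)+s\nu(q)$, with $|s|\le\lambda$. The images under $X$ of $\B_{c_0/2}(q)$ and $\B_{c_0/2}(q')$ are disjoint. Transversal intersections survive $C^1$ perturbations, so for large $T$ the tangent planes of $Y$ at $q$ and $q'$ are nearly parallel. Hence on a ball $\B_c(q)$ there are a map $\tau$ and a function $w$ of small $C^1$ norm, uniquely determined by continuity, such that $\tau(q)=q'$ and
\begin{equation}\label{tau}
Y\circ\tau=Y+w\nu .
\end{equation}
Near $Y(q)$, the two images under $X$ are disjoint graphs over the tangent plane. Choose the sign of $\nu$ so that it points from the first towards the second. Then $w\ge-C\mu$ on $\B_c(q)$. The Harnack inequality for $w+C\mu$, which solves a linear equation with right side $O(\mu)$, and the Schauder estimates give
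\begin{equation}\label{unit}
|\nabla w|+|\nabla^2w|\le C(|w|+\mu)\quad\text{at }q .
\end{equation}

Suppose now that $Y(x)=Y(y)$ for distinct $x,y\in\B_T(x_1)$. By \eqref{chord}, $\dist(x,y)>c_0$. Let $t\le T^3$ be the largest radius such that \eqref{tau} has a smooth solution on $\B_t(x)$ with $\tau(x)=y$ and $|w|<\lambda$. By \eqref{chord} and continuity,
\begin{equation}\label{free}
\dist(q,\tau q)>c_0\quad\text{on }\B_t(x).
\end{equation}
The order of the two images under $X$ is locally constant, so one choice of sign gives $w\ge-C\mu$ and \eqref{unit} throughout $\B_t(x)$. It follows that
\begin{equation}\label{isom}
|d\tau|\le1+C\lambda,\qquad\big||A|\circ\tau-|A|\big|\le C\lambda .
\end{equation}
In particular the image of $\tau$ stays in $\B_{3T^3}(x_1)$.

\begin{claim}\label{extend}
We have $t=T^3$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{extend}]
We first show that if $\B_s(q)\subset\B_t(x)$, $s\ge1$ and $w(q)\ge\mu^{3/4}$, then
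\begin{equation}\label{far}
|\nabla\log w|(q)\le C_2/s .
\end{equation}
By Lemma~\ref{grad} it suffices to show that $w>0$ on $\B_s(q)$. If not, let $q'$ be a zero of $w$ nearest to $q$, and follow the geodesic from $q'$ to $q$. On its first unit of length, $w\le C\mu$ by \eqref{unit}. At distance $\ell\ge1$ from $q'$, the function $w$ is positive on the ball of radius $\ell$, so $|\nabla\log w|\le C_2/\ell$. Integrating gives $w(q)\le C\mu T^{3C_2}<\mu^{3/4}$, a contradiction. This proves \eqref{far}.

If $t<T^3$, the local observation extends $\tau$ and $w$ past $\partial\B_t(x)$. By maximality, $w(z)=\lambda$ at some $z\in\partial\B_t(x)$. Follow the geodesic from $z$ to $x$. On its first unit of length, $w\ge c\lambda$ by \eqref{unit}. At distance $s\ge1$ from $z$, the bound \eqref{far} holds as long as $w\ge\mu^{3/4}$, and it yields $w\ge c\lambda T^{-3C_2}>\mu^{3/4}$. So this lower bound persists up to $x$, contradicting $w(x)=0$.
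\end{proof}

We now iterate $\tau$. Let $n=\lfloor T^{3/2}\rfloor$, $y_0=x_1$ and $y_{k+1}=\tau(y_k)$ for $k<n$. By \eqref{isom}, $\dist(y_0,y_1)\le3T$, and inductively $\dist(y_k,y_{k+1})\le4T$ and $|A|(y_k)\ge\kappa/2$. Hence all the $y_k$ are defined and lie in $\overline\B_{4T^{5/2}}(x_1)$.

Since $|\nabla A|\le C$, each ball $\B_{c_0/2}(y_k)$ has total curvature at least $c(\kappa)>0$. For large $T$ we have $nc(\kappa)>T$, so two of these balls meet. Thus $\dist(y_i,y_j)\le c_0$ for some $i<j$. As $|Y(y_i)-Y(y_j)|\le n\lambda$, \eqref{chord} improves this to $\dist(y_i,y_j)\le2n\lambda$.

Let $q\in\overline\B_{4T^{5/2}}(x_1)$ be the center of mass of $y_i,\dots,y_{j-1}$, that is, the minimum point of
\[
F=\frac1{j-i}\sum_{k=i}^{j-1}\dist(\cdot,y_k)^2 .
\]
Since $F$ has Hessian at least $2$, we have $F(\tau q)\ge F(q)+\dist(q,\tau q)^2$. On the other hand, replacing $y_i$ by $y_j$ in the sum and using \eqref{isom},
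\[
F(\tau q)\le\frac1{j-i}\sum_{k=i}^{j-1}\dist(\tau q,\tau y_k)^2+CT^3n\lambda\le F(q)+CT^5\lambda .
\]
Since $T^5\lambda\to0$, this contradicts \eqref{free}.
\end{proof}

In the next proposition we construct the minimal immersion by a gauge transformation of $\partial X$. The construction is related to the spin transformations of~\cite{kpp}.

\begin{proposition}\label{almost}
Given $p>2$ and $\delta>0$, there are $R_0=R_0(\delta)>1$ and $\e_1=\e_1(p)\in(0,\e_p]$ such that the following holds. Let $M$ be an embedded disk with $\int_MH^2\le16\pi-\delta$, and let $\B_R=\B_R(x_0)\subset M\setminus\partial M$ with $R\ge R_0$. Suppose that
\[
\int_{\B_1(x)}|A|^2\le\e_0\ \text{ for all }x\in\B_{R-1},\qquad\int_{\B_2}|A|^2\ge\e_0,\qquad\|H\|_{L^p(\B_R)}\le\e_1R^{-m-2}.
\]
Then $\int_{\B_R}|A|^2\ge c_*(\log R)^2$, where $c_*>0$ is absolute.
\end{proposition}

\begin{proof}
Let $K=\int_{\B_R}|A|^2$, so that $K\ge\e_0$. We may assume that $K\le(\log R)^2$. Put $S=R^{1/10}$. Lemma~\ref{local} applies to every ball $\B_1(x)$ with $x\in\B_{R-1}$.

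\begin{claim}\label{fill}
There is a smooth closed disk $\D\subset M$ with $\B_{2S-1}\subset\D\subset\B_{S^5}$ and $|\D|\le S^5$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{fill}]
Take a smooth function $f$ with $|f-\dist(\cdot,x_0)|<1/2$ and $|\nabla f|\le2$. By the coarea formula and Lemma~\ref{area}, it has a regular value $s\in(2S,3S)$ with $|\{f=s\}|\le CKS\le S^2$. Since $M$ is a disk, one boundary circle of the component of $\{f\le s\}$ through $x_0$ bounds a disk $\D$ containing that component. Then $\B_{2S-1}\subset\D$ and $\partial\D\subset\B_{4S}$. Lemma~\ref{willmore} gives $|\D|\le C\delta^{-2}S^4$.

If $\D\not\subset\B_{S^5}$, then $\D$ contains points at every distance between $5S$ and $S^5$ from $x_0$. It therefore contains $S^5/4$ disjoint unit balls, each of area at least $\pi\sigma^2$. This is impossible when $R_0(\delta)$ is large.
\end{proof}

Identify the interior of $M$ conformally with the unit disk, with coordinate $z$. Given a $(0,1)$-form $\beta\in L^p(\D)$, extend it by zero. Let $P\beta$ be its Cauchy transform, minus a constant chosen so that $P\beta(x_0)=0$. Then $u=P\beta$ is continuous and $\bar\partial u=\beta$. The Beurling transform is an isometry of $L^2(\mathbb C)$, and the $L^2$ norm of a $1$-form is conformally invariant, so
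\[
\|du\|_{L^2(M)}\le C\|\beta\|_{L^2(\D)}\le CS^{5/2}\|\beta\|_{L^p(\D)} .
\]
In the graph coordinates of Lemma~\ref{local}, $u$ solves the uniformly elliptic equation $d^*du=2d^*\beta$. By \cite[Theorem 8.17]{gt} and the Poincar\'e inequality,
\[
\osc_{\B_\sigma(x)}u\le C_p\big(\|du\|_{L^2(M)}+\|\beta\|_{L^p(\D)}\big)\quad\text{for }x\in\B_{S^5}.
\]
Adding these bounds along geodesics from $x_0$ gives
\begin{equation}\label{P}
\sup_\D|P\beta|\le C_pR\,\|\beta\|_{L^p(\D)} .
\end{equation}

Let $X\colon M\to\R^3$ be the inclusion, viewed as a column vector. Define the skew-symmetric matrix of $(0,1)$-forms
\[
\omega=\frac H2\big(\nu X_{\bar z}^{\,t}-X_{\bar z}\,\nu^t\big)\,d\bar z ,
\]
with the sign convention $\Delta X=H\nu$. Then $|\omega|\le C|H|$ and
\[
\bar\partial X_z=\frac H2|X_z|^2\nu\,d\bar z=\omega X_z .
\]
By \eqref{P}, if $\e_1$ is small then $G\mapsto I-P(G\omega)$ is a contraction on the continuous complex $3\times3$ matrix functions on $\D$. Its fixed point is smooth in the interior of $\D$ and satisfies
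\[
\bar\partial G=-G\omega,\qquad|G-I|\le C_pR\,\|H\|_{L^p(\D)} .
\]
It follows that $GX_z$ is holomorphic. So is $GG^t$, because $\omega$ is skew. Put $O=(GG^t)^{-1/2}G$, where the square root is given by its power series at $I$. Then $OO^t=I$, so $OX_z$ is holomorphic, nowhere zero and null. As $\D$ is simply connected,
\[
Y=X(x_0)+2\re\int_{x_0}OX_z\,dz
\]
is a well-defined conformal minimal immersion of the interior of $\D$. For small $\e_1(p)$,
\begin{equation}\label{close}
|X-Y|+|dX-dY|\le C_pR^2\|H\|_{L^p(\D)}\le R^{-m}\quad\text{on }\B_{2S-1}.
\end{equation}

We check the hypotheses of Lemma~\ref{embed}. Write $A_Y$ and $\B^Y$ for the second fundamental form and the balls of $Y$. For $x\in\B_{3S/2}$, the image $Y(\B_\sigma(x))$ is a minimal graph with small gradient, so $|A_Y|\le C$ on $\B_{3S/2}$. We have $\B^Y_S(x_0)\subset\B_{3S/2}$. Hence \eqref{polar} and Lemma~\ref{area} give
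\begin{equation}\label{totY}
\int_{\B^Y_{S/2}(x_0)}|A_Y|^2\le CS^{-2}|\B_{3S/2}|\le CK .
\end{equation}
Each ball $\B_\sigma(x)$, $x\in\B_3$, is covered by $C$ balls of radius $\sigma/2$. By induction on the radius, $\B_2$ is covered by an absolutely bounded number of balls $\B_\sigma(x)$ with $x\in\B_2$. Applying \eqref{l1} to them and using \eqref{close},
\[
\sqrt{\e_0}\le\|A\|_{L^2(\B_2)}\le C\Big(R^{-m}+\sup_{\B_3}|A_Y|\Big).
\]
So $|A_Y|(x_1)\ge c$ at some $x_1\in\B_3$.

After a dilation by an absolute constant, Lemma~\ref{embed} applies about $x_1$ with $T=R^{1/50}$ and an absolute $\kappa$. Thus $Y$ embeds $\overline\B{}^{\,Y}_{T/2}(x_1)$ as a minimal disk. After a further dilation by $\kappa$, Proposition~\ref{logsq} shows that this disk has total curvature at least $c(\log R)^2$. By \eqref{totY}, $K\ge c_*(\log R)^2$.
\end{proof}

\section{Graph representation in terms of $\|A\|_{L^2}$ and $\|H\|_{L^p}$}

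We first find an explicit scale on which Lemma~\ref{local} applies.

\begin{lemma}\label{scale}
Let $M$ and $\B_R$ be as in \emph{Theorem~\ref{main}}, and put $N=R_0(\delta)\,e^{a/\sqrt{c_*}}$. If
\[
0<t\le\frac R{8N}\qquad\text{and}\qquad t^\al\|H\|_{L^p(\B_R)}\le\e_1N^{-m-2},
\]
then $\int_{\B_t(x)}|A|^2\le\e_0$ for every $x\in\B_{R/2}$.
\end{lemma}

\begin{proof}
Call a pair $(y,s)$ bad if $\int_{\B_s(y)}|A|^2>\e_0$, and suppose that $(x,t)$ is bad. Given a bad pair $(y,2s)$, pass to a bad pair $(y',s)$ with $y'\in\B_{Ns}(y)$ if there is one. Starting from $(x,t)$, the centers move by at most $Nt\le R/8$ in total. The process stops because $M$ is smooth and compact.

Let $(y,2s)$ be the last pair. Then $\B_{Ns}(y)\subset\B_R$. After dilation by $1/s$, this ball satisfies the hypotheses of Proposition~\ref{almost} with radius $N$. Hence $a^2\ge c_*(\log N)^2>a^2$, a contradiction.
\end{proof}

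We can now prove Theorem~\ref{main}, namely the bound $R^\al\|A\|_{L^p(\B_{R/2})}\le C_{p,\delta}e^{C_0a}(a+h)$ and the graph representation on $\B_{\gamma R}$.

\begin{proof}[Proof of Theorem~\ref{main}]
Rescale so that $R=1$, and let $t$ be the largest number allowed in Lemma~\ref{scale}. Then
\begin{equation}\label{t}
t^{-\al}\le(8N)^\al+\e_1^{-1}N^{m+2}h\le C_{p,\delta}\,e^{Ca}(1+h),
\end{equation}
and Lemma~\ref{local} applies to $\B_t(x)$ for every $x\in\B_{1/2}$.

Let $\{x_i\}$ be a maximal $\sigma t$-separated subset of $\B_{1/2}$, so that the balls $\B_{\sigma t}(x_i)$ cover $\B_{1/2}$. The balls $\B_{\sigma t/2}(x_i)$ are disjoint and have area at least $ct^2$. By Lemma~\ref{area}, applied to balls of radius $2t$, no point lies in more than $C(1+a^2)$ of the balls $\B_t(x_i)$. Raise \eqref{l3} to the power $p$ and sum over $i$. Since $\sum b_i^p\le(\sum b_i^2)^{p/2}$ for $b_i\ge0$, we get
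\[
\|A\|_{L^p(\B_{1/2})}\le C_p(1+a)\big(h+t^{-\al}a\big).
\]
Together with \eqref{t} this gives \eqref{CZ}, for a suitable absolute $C_0$.

By \eqref{t} we may also arrange that $\gamma\le\sigma t$. Then $\B_{\gamma}$ lies in the graph given by Lemma~\ref{local} at $x_0$. The H\"older estimate for $\nu$ follows from \eqref{CZ} and Morrey's inequality, applied to the gradient of the graph function.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
By Lemma~\ref{area} and H\"older's inequality, $\int_{\B_R}H^2\le\e^2(\pi+K/4)^\al$, which is less than $1$ for small $\e$. Since $\B_R$ is a disk, it contains a smooth closed disk whose interior contains $\overline\B_{R/2}$. Apply Lemma~\ref{scale} to this disk and to $\B_{R/2}$, with $\delta=1$ and
\[
t=\frac R{16R_0(1)}\,e^{-\sqrt{K/c_*}} .
\]
Its hypotheses hold if $\e=\e(K,p)$ is small. By \eqref{l2},
\[
\sup_{\B_s}|\nu-\nu(x_0)|\le C(s/t)^{1/2}\sqrt K\,r+C_p\,\e r .
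\]
The right side is at most $r$ when $s=ct/(1+K)$ and $\e$ is small. Rotate so that $\nu(x_0)=e_3$.
\end{proof}

\section{The estimates are sharp}

The minimal disks below are helicoids of slowly varying pitch. Examples of this kind go back to~\cite{cmp}, and others with prescribed rates of curvature blow-up are constructed in~\cite{kl}.

\begin{proof}[Proof of Theorem~\ref{sharp}]
(i) Write $\zeta=\theta+iy$ and $f(\zeta)=\cosh(\zeta/L)$. On the strip $|y|\le L$ we have $\re f\ge\frac12\cosh(\theta/L)$. Let $X=(x_1,x_2,x_3)$ be the minimal immersion of the strip with Gauss map $e^{i\zeta}$, height differential $f\,d\zeta$ and $X(0)=0$. The Weierstrass representation gives
\[
ds=|f|\cosh y\,|d\zeta|,\qquad|A|^2=\frac2{|f|^2\cosh^4y},\qquad x_3=L\sinh\frac\theta L\cos\frac yL .
\]
Since $f$ is real on the real axis, $Z=x_1+ix_2$ satisfies
\[
dZ=\frac12\big(e^{i\bar\zeta}f(\bar\zeta)\,d\bar\zeta-e^{i\zeta}f(\zeta)\,d\zeta\big),\qquad Z=-\frac i2e^{i\theta}\int_{-y}^ye^{s}f(\theta-is)\,ds .
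\]
In particular $Z(\bar\zeta)=-Z(\zeta)$.

Each level set of $x_3$ in the strip is the graph of an even function $\theta(y)$. Along it $f\,d\zeta=i\,d\xi$ with $\xi$ real, and $dy/d\xi=\re(1/f)>0$. Thus $dZ/d\xi=-ie^{i\theta}\cosh y$, and
\[
\frac{d|Z|^2}{d\xi}=\cosh y\int_{-y}^ye^s\re f(\theta-is)\,ds>0\quad\text{for }y>0 .
\]
So on each level set $|Z|$ is a strictly increasing function of $|y|$, vanishing at $y=0$. Together with $Z(\bar\zeta)=-Z(\zeta)$, this shows that $X$ is injective.

Let $x_0=X(0)$ and $Q=\{|\theta|\le L^2,\ |y|\le L\}$, and let $M$ be the image of a smooth closed disk in the strip containing $Q$. Since $ds\ge\frac12\cosh(\theta/L)\cosh y\,|d\zeta|$, every path from $0$ to $\partial Q$ has length at least $R=\frac12\sinh L$. Hence $\B_R\subset X(Q)$ is a geodesic disk, and
\[
a^2\le\int_Q\frac{2\,d\theta\,dy}{\cosh^2y}\le8L^2 .
\]
The ball $\B_1$ lies in $X(\{|\zeta|\le2\})$, where $|A|\ge c$. The normals at $\zeta=0$ and $\zeta=\pi$ are antipodal, and these points are at distance at most $L\sinh(\pi/L)<4$.

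(ii) Consider a rotational graph whose profile makes the angle $\varphi(\rho)$ with the horizontal, and put $F=\rho\sin\varphi$. Its mean curvature is $F'/\rho$. The upper half of the catenoid $\rho=s\cosh(x_3/s)$ has $F=s$, and a lower unit hemisphere has $F=\rho^2$.

On $[s,1]$ take $F=\Phi(\rho^2)$, where $\Phi$ is a convex smoothing of $\max\{s,\cdot\}$ that changes it only in a short interval about $s$. Then $F>0$ and $0\le F'\le2\rho$. Attach an upper unit hemisphere along $\rho=1$, and the lower half of the catenoid, cut off at $\rho=2$, along $\rho=s$. The result is a smooth embedded disk $M_s$ with $|H|\le2$.

As the smoothing interval shrinks, $\int H^2$ tends to four times the area of a unit sphere with a cap removed. So we can arrange that $\int H^2<16\pi$. The boundary is a circle, so Gauss--Bonnet gives
\[
\int|A|^2=\int H^2-4\pi+2\int_{\partial M_s}k_g\le16\pi .
\]
For $x_0$ on the waist of the catenoid, $\B_1\subset M_s\setminus\partial M_s$ and $\|A\|_{L^p(\B_{1/2})}\ge cs^{-\al}$.
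\end{proof}

\section{Appendix}

We prove here the two local results used above.

\begin{proof}[Proof of Lemma~\ref{local}]
Theorem 1.2 of~\cite{bt} gives absolute constants $c_1,\beta$ and a constant $c_2(p)$ such that, for an immersed surface and $r\in[0,1]$, the bounds $\int_{\B_t}|A|^2\le c_1r^2$ and $t^\al\|H\|_{L^p(\B_t)}\le c_2r$ imply $g\le r$ on $\B_{\beta t}$ after a rotation. Let $t=1$ and take for $r$ a small absolute constant. Then $\B_1$ contains the graph of a function $u$ over a disk $D_{8\sigma}\subset T_xM$, with $|Du|\le Cr$, and
\[
b^{ij}D_{ij}u=H\sqrt{1+|Du|^2},\qquad b^{ij}=\delta^{ij}-\frac{D_iu\,D_ju}{1+|Du|^2}.
\]
Fix $r$ so small that, by perturbation from the Laplacian, the interior and Dirichlet $W^{2,q}$ estimates hold for $b^{ij}D_{ij}$ with absolute constants for all $q\in[2,4]$. The interior estimate with $q=2$ gives \eqref{l1}.

Write $u=u_1+u_2$, where $u_1$ solves the same linear equation with zero boundary values. For $q=\min\{p,4\}$ we have $\|u_1\|_{W^{2,q}}\le C\|H\|_{L^p(\B_1)}$. The function $u_2$ solves the homogeneous equation. Subtracting an affine function and using the Poincar\'e inequality and $|H|\le\sqrt2|A|$, we get
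\[
\|D^2u_2\|_{L^4(D_{4\sigma})}\le C\|D^2u_2\|_{L^2(D_{8\sigma})}\le C\|A\|_{L^2(\B_1)} .
\]
Morrey's inequality now gives \eqref{l2}. It also gives a modulus of continuity for $b^{ij}$ on $D_{4\sigma}$ that depends only on $p$. So \cite[Theorem 9.11]{gt}, applied to $u$ minus an affine function, gives \eqref{l3}. If $H=0$, interior estimates give $|A|(x)\le C\|A\|_{L^2(\B_1)}$, which is less than $1$ once $\e_0$ is small.
\end{proof}

The last lemma is a form of the principle that nearby disjoint minimal surfaces are almost stable; compare~\cite{cm2,cy}.

\begin{lemma}\label{grad}
There are absolute constants $\lambda_0>0$ and $C_2\ge1$ with the following property. Let $\B_s(q)$, $s\ge1$, be a ball with compact closure in an oriented immersed minimal surface with $|A|\le1$. Let $w>0$ be a function on $\B_s(q)$ with $w+|\nabla w|\le\lambda_0$ whose normal graph is minimal. Then $|\nabla\log w|(q)\le C_2/s$.
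\end{lemma}

\begin{proof}
Otherwise there is a sequence of examples with $w_j+|\nabla w_j|\le1/j$ and $s_j|\nabla\log w_j|(q_j)\to\infty$. By the Harnack inequality, $F_j=|A|+|\nabla\log w_j|$ is bounded by an absolute constant on $\B_{s_j/2}(q_j)$. Let $q_j'$ maximize $\big(s_j/2-\dist(\cdot,q_j)\big)F_j$ on this ball. The maximum tends to infinity.

Dilate by the bounded factor $F_j(q_j')$. Then $F_j(q_j')=1$, and $F_j\le2$ on balls about $q_j'$ whose radii tend to infinity, while $w_j\to0$ in $C^1$. A subsequence of the surfaces converges to a complete oriented immersed minimal surface. By \eqref{jacobi}, the functions $w_j/w_j(q_j')$ subconverge to a positive Jacobi field $u$, with $|A|+|\nabla\log u|=1$ at the base point.

A complete oriented minimal surface in $\R^3$ that carries a positive Jacobi field is stable, and hence is a plane~\cite{fs}. Then $u$ is a positive harmonic function on a plane, so it is constant. This is a contradiction.
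\end{proof}

\end{document}
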